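\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \emph{#2}}

\begin{document}
\title[Quadratic GBSDEs and a sharp Carleman condition]{Quadratic backward stochastic differential equations driven by $G$-Brownian motion: unbounded data and a sharp Carleman condition}
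\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which moments of the data make a quadratic backward stochastic differential equation driven by $G$-Brownian motion (GBSDE) well posed, when the generator is not assumed to be convex in $z$ or uniformly continuous in $(t,\omega)$. Suppose that the slope of the generator in $z$ grows at most like $\gamma|z|$, and let $\Xi$ be the size of the data. We prove existence and uniqueness under the Carleman condition $\sum_k\|e^{3\gamma\Xi}\|_k^{-1}=\infty$. The condition is sharp. For one fixed deterministic generator and every moment bound for which the series converges, there is a terminal value with two solutions and, if the volatility is uncertain, a terminal value with none. In particular, exponential moments of all orders do not imply uniqueness for classical quadratic BSDEs.
\end{abstract}

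\maketitle

\section{Introduction}

Pardoux and Peng \cite{PP} solved the backward stochastic differential equation (BSDE)
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdW_s,\quad 0\le t\le T,
\]
for Lipschitz generators, and Kobylanski \cite{Kob} did so for generators of quadratic growth in $z$ and bounded $\xi$. For bounded $\xi$, uniqueness can be obtained by linearization and BMO estimates, as in Hu et al.\ \cite{HIM}. For unbounded $\xi$ with exponential moments, Briand and Hu proved existence in \cite{BH06}, and uniqueness in \cite{BH08} for generators convex or concave in $z$; see also \cite{DHR}. Later uniqueness results rely either on an underlying forward equation (Richou \cite{Ric}, Briand and Richou \cite{BR}) or on a relaxed form of convexity (Fan et al.\ \cite{FHT20,FHT26}, Wang et al.\ \cite{WZF}). To our knowledge, it was not known whether exponential moments of all orders give uniqueness for a general locally Lipschitz generator.

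In Peng's theory of $G$-expectation \cite{Peng}, the corresponding equation contains a decreasing $G$-martingale $K$:
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)ds+\sum_{i,j}\int_t^Th^{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t).
\end{equation}
The Lipschitz case is due to Hu et al.\ \cite{HJPSa,HJPSb}. Equation \eqref{eq} is close to the second order BSDEs of Soner et al.\ \cite{STZ12}, whose quadratic version is studied in \cite{PZ,Lin}. However, a solution of \eqref{eq} has to be quasi-continuous in $\omega$. Monotone limits do not preserve this property, so the classical existence proofs do not carry over.

Hu, Lin and Soumana Hima \cite{HLS} solved \eqref{eq} for quadratic generators under three restrictions: $\xi$ is a uniform limit of cylinder functions, the data are bounded, and the generator is uniformly continuous in $(t,\omega)$ with a modulus independent of $(y,z)$. They left the weakening of the last assumption as a problem. It is still imposed in recent works such as \cite{LSW,LLZ}, and it excludes even $h=\sin(B_t)z^2$. Hu, Tang and Wang \cite{HTW} allowed data with exponential moments of all orders, for generators that are convex or concave in $z$ and uniformly continuous in the same sense.

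Our objective is to remove these restrictions as far as possible. We ask of the generator only the regularity in $(t,\omega)$ used in the Lipschitz theory, and we prove that \eqref{eq} is well posed as soon as
\begin{equation}\label{C}
\sum_{k=1}^\infty\E\big[e^{3\gamma k\Xi}\big]^{-1/k}=\infty .
\end{equation}
The constant $\gamma$ and the size $\Xi$ of the data are defined in Section 2.2. For a generator $h(z)$ with $h(0)=0$ and $|h'(z)|\le L+\gamma|z|$, one has $\Xi=|\xi|$. Condition \eqref{C} holds for bounded data, and more generally if $\E[\exp(\eps e^{3\gamma\Xi})]<\infty$ for some $\eps>0$. We then show that no weaker bound on these moments is sufficient, either for uniqueness or for existence. Hence convexity cannot simply be dropped from \cite{BH08} or \cite{HTW}. Uniform continuity, on the other hand, can be dropped from \cite{HTW}, and we prove this as well. Classical Brownian motion is a special case of our setting, and both the uniqueness theorem and its sharpness appear to be new there too.

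The plan is the following. Section 2 fixes the framework. Section 3 contains the estimates, in particular a comparison estimate that takes the place of BMO theory. In Section 4 we treat bounded data by a compactness argument on the set of measures. The main result, Theorem \ref{main}, is proved in Section 5, and its converse, Theorem \ref{sharp}, in Section 6.

\section{Preliminary}

\subsection{The $G$-framework}
Let $\Omega=C_0([0,T];\R^d)$, with canonical process $B$ and raw filtration $(\F_t)$. Let $G(A)=\frac12\max_{a\in\Sigma}\tr(aA)$, where $\Sigma$ is a compact convex set of positive definite matrices. We write $\E$ and $\E_t$ for the $G$-expectation and its conditional version, and $\|X\|_p=\E[|X|^p]^{1/p}$. The space $L^p_G$ is the completion under $\|\cdot\|_p$ of the space $Lip(\Omega_T)$ of bounded Lipschitz cylinder functions. The spaces $\cM^1_G$ and $\cH^p_G$ are the completions of the adapted step processes with such coefficients under $\|\int_0^T|\eta_t|dt\|_1$ and $\|(\int_0^T|\eta_t|^2dt)^{1/2}\|_p$. The space $\cS^p_G$ is the completion of the processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$, with $\varphi$ bounded and Lipschitz, under $\|\sup_t|\eta_t|\|_p$. The words increasing and decreasing are used in the wide sense.

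Let $\cP$ be the set of all probability measures $P$ with $E^P\le\E$ on $Lip(\Omega_T)$. We extend $\E$ to Borel functions by $\E=\sup_{P\in\cP}E^P$, and put $\capa(A)=\E[\one_A]$. A property holds quasi-surely (q.s.) if it holds outside a set of capacity zero. We use the following standard facts; see \cite{Peng,DHP,STZ11}.
\begin{itemize}
\item[(P1)] The set $\cP$ is convex and weakly compact. For $X\in L^1_G$, the map $P\mapsto E^P[X]$ is continuous on $\cP$, with maximum $\E[X]$.
\item[(P2)] Under each $P\in\cP$, $B$ is a martingale and $d\langle B\rangle_t=a_tdt$ with $a_t\in\Sigma$. For $X\in L^1_G$ we have $E^P[X|\F_t]\le\E_t[X]$, so that $\E_t[X]$ is a $P$-supermartingale.
\item[(P3)] Indefinite integrals of elements of $\cM^1_G$ against $dt$ or $d\langle B^i,B^j\rangle$, and of elements of $\cH^2_G$ against $dB$, belong to $\cS^1_G$.
\item[(P4)] If $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^p_G$, $p\ge 2$, and if $X\in\cS^2_G$ is bounded and nonnegative, then $\int XdK$ has the same properties as $K$ \cite[Lemma 3.4]{HJPSa}.
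\end{itemize}
Stochastic calculus under a fixed $P$ is done in the usual augmentation of $(\F_t)$. We call an $(\F_t)$-stopping time \emph{simple} if it takes finitely many values in $[0,T]$. For a continuous adapted process $X$, first passage times along refining grids give
\begin{equation}\label{grid}
\capa\Big(\sup_tX_t>x\Big)=\sup\big\{P(X_\sigma>x):\ P\in\cP,\ \sigma\text{ simple}\big\}.
\end{equation}

\subsection{The formulation of GBSDEs}
We study \eqref{eq}, with $h=(h^{ij})$ symmetric, under the following conditions.

\begin{assumption}\label{ass}
For $\phi=g$ and $\phi=h^{ij}$:\\
\noindent{\rm(\textbf{Hm})} $\xi\in L^1_G$, and $\phi(\cdot,y,z)\in\cM^1_G$ for each $(y,z)\in\R\times\R^d$;\\
\noindent{\rm(\textbf{Hq})} $|\phi(t,y,z)-\phi(t,y',z')|\le L_y|y-y'|+L_z(1+|z|+|z'|)|z-z'|$.
\end{assumption}

Then $\phi(\cdot,Y,Z)\in\cM^1_G$ for $Y\in\cS^2_G$ and $Z\in\cH^2_G$. This follows for bounded step processes from a partition of unity in $(y,z)$, and in general by density. Put
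\[
F(t,y,z,a)=g(t,y,z)+\tr\big(a\,h(t,y,z)\big),\qquad |z|_a=(z\cdot az)^{1/2}.
\]
We fix constants $\gamma>0$ and $L,\lambda\ge0$ such that, for all $a\in\Sigma$,
\begin{equation}\label{lip}
\begin{gathered}
|F(t,y,z,a)-F(t,y',z',a)|\le L|y-y'|+\Big(L+\frac\gamma2\big(|z|_a+|z'|_a\big)\Big)|z-z'|_a,\\
y\mapsto F(t,y,z,a)-\lambda y\ \text{ is decreasing.}
\end{gathered}
\end{equation}
Such constants exist by (Hq). In the setting of \cite{HLS}, where $d=1$ and $g=0$, one can take $\gamma=2L_z$ and $\lambda=L_y\max\Sigma$. The size of the data is
\[
\Xi=e^{\lambda T}|\xi|+\int_0^Te^{\lambda t}\alpha_tdt,\qquad\text{where }\alpha_t=\max_{a\in\Sigma}|F(t,0,0,a)|.
\]
Since $\|e^{3\gamma\Xi}\|_k$ increases with $k$, condition \eqref{C} implies that $\Xi$ has exponential moments of all orders. We abbreviate $F(t,y,z,a_t)$ to $F_t(y,z)$.

\begin{definition}
For $p\ge2$, let $\fG^p_G$ be the set of triples $(Y,Z,K)$ with $Y\in\cS^p_G$, $Z\in\cH^p_G$, and $K$ a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^p_G$. A solution is a triple in $\fG^2_G$ which satisfies \eqref{eq} for all $t$, q.s. It is admissible if $\E[\exp(\mu\sup_te^{\lambda t}|Y_t|)]<\infty$ for some $\mu>\gamma$.
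\end{definition}

Solutions with bounded $Y$, and the solutions considered in \cite{BH08,HTW}, are admissible. A restriction of this kind is needed for uniqueness even when $\xi=0$; see Remark \ref{class}. The only existence result that we take from the literature is the following.

\begin{theorem}[\cite{HJPSa,HJPSb}]\label{HJPS}
If {\rm(Hm)} holds, $\xi$ is bounded, and $g,h$ are bounded and uniformly Lipschitz in $(y,z)$, then \eqref{eq} has a solution which belongs to $\fG^p_G$ for all $p\ge2$.
\end{theorem}

\begin{remark}\label{disc}
By (P4), the map $(Y,Z,K)\mapsto(e^{\lambda t}Y,e^{\lambda t}Z,\int e^{\lambda t}dK)$ is a bijection from the solutions of \eqref{eq} onto the solutions with terminal value $e^{\lambda T}\xi$ and generator $e^{\lambda t}F(t,e^{-\lambda t}y,e^{-\lambda t}z,a)-\lambda y$. This generator satisfies \eqref{lip} with $(\gamma,L+\lambda,0)$ in place of $(\gamma,L,\lambda)$. Neither $\Xi$ nor admissibility is changed. \emph{We therefore take $\lambda=0$ in Sections 3 and 4}, and write $I_t=\int_0^t\alpha_sds$, so that $\Xi=|\xi|+I_T$.
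\end{remark}

\section{Change of measure and estimates for GBSDEs}

\subsection{Measures under which $K$ is constant}
The next lemma reduces estimates for GBSDEs to estimates under a single measure. It is a variant of the representation of $\E_t$ in \cite{STZ11,HP}.

\begin{lemma}\label{opt}
Let $K$ be a decreasing $G$-martingale, $P\in\cP$, and $\sigma$ a simple stopping time. There is $P'\in\cP$ such that $P'=P$ on $\F_\sigma$ and $K_T=K_\sigma$, $P'$-a.s.
\end{lemma}

\begin{proof}
Fix $t$. The functional $\pi(X)=E^P[\E_t[X]]$ is sublinear on $L^1_G$, is dominated by $\E$, and vanishes at $K_T-K_t$. The Hahn--Banach theorem gives a linear functional $\ell\le\pi$ with $\ell(K_T-K_t)=0$. By (P1), the set $\{E^Q:Q\in\cP\}$ is convex and weak$^*$ compact in the dual of $L^1_G$, and its support function is $\E$. Hence $\ell=E^{P_t}$ for some $P_t\in\cP$. For $X\in Lip(\Omega_t)$ we have $\pm\ell(X)\le\pi(\pm X)=\pm E^P[X]$, so $P_t=P$ on $\F_t$. Moreover $K_T=K_t$, $P_t$-a.s.

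Let $t_i$ be the values of $\sigma$, and put $P'(A)=\sum_iP_{t_i}(A\cap\{\sigma=t_i\})$. This probability measure has the two stated properties. By (P2) and optional sampling, $E^{P'}[X]\le\sum_iE^P[\one_{\{\sigma=t_i\}}\E_{t_i}[X]]\le\E[X]$ for $X\in Lip(\Omega_T)$. Thus $P'\in\cP$.
\end{proof}

\subsection{A priori estimates}
We adapt the exponential estimates of \cite{BH06,HTW}. Recall that for a continuous local supermartingale $X=X_0+M-A$, It\^o's formula for $X^2$ and the B-D-G inequality give
\begin{equation}\label{super}
E^P\big[\langle M\rangle_T^{p/2}+A_T^p\big]\le C_pE^P\Big[\sup_t|X_t|^p\Big],\qquad p\ge2.
\end{equation}

\begin{lemma}\label{apriori}
Suppose that $\Xi$ has exponential moments of all orders, and let $(Y,Z,K)$ be an admissible solution. With $m_k=e^{3L^2T/2}\|e^{3\gamma\Xi}\|_k$, we have
\begin{equation}\label{tail}
\capa\Big(\sup_te^{3\gamma(|Y_t|+I_t)}\ge xm_k\Big)\le x^{-k},\qquad x>0,\ k\ge1.
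\end{equation}
Moreover, the $\|\cdot\|_p$ norms of $e^{\sup_t|Y_t|}$, $\int_0^T|Z_t|^2dt$ and $K_T$ are bounded in terms of $p,\Sigma,\gamma,L,T$ and $(m_k)$. The same holds if $|\xi|$ and $\alpha$ are replaced by upper bounds in the definitions of $I$ and $\Xi$.
\end{lemma}

\begin{proof}
Let $P,\sigma,P'$ be as in Lemma \ref{opt}. For $\mu>\gamma$ and $c_\mu=L^2/(2\mu-2\gamma)$, \eqref{lip} gives $\sgn(y)F(t,y,z,a)\le\alpha_t+c_\mu+\frac\mu2|z|_a^2$. By Tanaka's formula, $\exp(\mu(|Y_t|+I_t+c_\mu t))$ is a local $P'$-submartingale on $[\sigma,T]$. For $\mu$ close to $\gamma$ it is a true submartingale, by admissibility and H\"older's inequality. Doob's inequality then shows that $\sup_{[\sigma,T]}|Y|$ has all exponential moments under $P'$. So we may take $\mu=2\gamma$, and for every stopping time $\tau$ with values in $[\sigma,T]$,
\begin{equation}\label{cond}
e^{2\gamma(|Y_\tau|+I_\tau)}\le e^{L^2T}E^{P'}\big[e^{2\gamma\Xi}\,\big|\,\F_\tau\big].
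\end{equation}
Jensen's inequality yields $E^P[e^{3\gamma k(|Y_\sigma|+I_\sigma)}]\le m_k^k$. With \eqref{grid}, this gives \eqref{tail}, and hence the bounds on $Y$.

Let $\Phi(y)=-e^{-2\gamma y}/(2\gamma)$. Under every $P\in\cP$,
\begin{equation}\label{Phi}
d\Phi(Y_t)=\Phi'(Y_t)\Big(-\big(F_t(Y_t,Z_t)+\gamma|Z_t|_{a_t}^2\big)dt+Z_tdB_t+dK_t\Big),
\end{equation}
and
\begin{equation}\label{low}
F(t,y,z,a)+\gamma|z|_a^2\ge-\alpha_t-L|y|-c_{2\gamma}.
\end{equation}
So \eqref{super} applies to $\Phi(Y)-\int\Phi'(Y)(\alpha+L|Y|+c_{2\gamma})dt$. Together with H\"older's inequality, it bounds the moments of $\int|Z|^2dt$. The equation then bounds those of $K_T$.
\end{proof}

\subsection{The comparison estimate}
In this subsection, $P$ is a probability measure on any filtered space satisfying the usual conditions and carrying a Brownian motion $W$. The filtration need not be generated by $W$. Let $f(t,y,z)$ be a progressively measurable generator, and let $r\ge0$ be a progressively measurable process with integrable paths. Consider a pair $(Y,Z)$, with $Y$ continuous and adapted and $\int|Z|^2dt<\infty$. We call it a \emph{subsolution with defect $r$} if
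\[
Y+\int f(t,Y,Z)dt-\int ZdW+\int r\,dt\quad\text{is increasing},
\]
and a \emph{supersolution with defect $r$} if
\[
-Y-\int f(t,Y,Z)dt+\int ZdW+\int r\,dt\quad\text{is increasing}.
\]
For $P\in\cP$, we use these notions with $W=\int a^{-1/2}dB$, with $f(t,y,z)=F_t(y,a_t^{-1/2}z)$, and with $a^{1/2}Z$ in place of $Z$. A solution of \eqref{eq} is then a supersolution with no defect under every $P$. Under the measure $P'$ of Lemma \ref{opt}, it is also a subsolution on $[\sigma,T]$.

\begin{proposition}\label{key}
Let $(m_k)$ be an increasing sequence in $(0,\infty)$ with $\sum1/m_k=\infty$, and let $\eps\in(0,1)$. There is $\delta>0$, depending only on $\eps,(m_k),\gamma,L,T$, with the following property.

Let $f$ satisfy \eqref{lip} with the Euclidean norm and $\lambda=0$. Let $|f(t,0,0)|\le\alpha_t$, with $I_t=\int_0^t\alpha_sds$ finite. Let $(Y^1,Z^1)$ be a subsolution and $(Y^2,Z^2)$ a supersolution on $[\sigma,T]$, both with defect $r$, where $\sigma\le T$ is a stopping time. Suppose that there is an event $\Gamma$ with $P(\Gamma^c)\le\delta$ such that
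\begin{itemize}
\item[(i)] on $\Gamma$, $Y^1_T-Y^2_T\le\eps$ and $\int_\sigma^Tr_tdt\le\eps$;
\item[(ii)] $P\big(\Gamma\cap\{\sup_{[\sigma,T]}e^{3\gamma(|Y^i|+I)}\ge xm_k\}\big)\le x^{-k}$ for all $x>0$, $k\ge1$ and $i=1,2$.
\end{itemize}
Then $P(Y^1_\sigma-Y^2_\sigma>6\eps)\le\eps$.
\end{proposition}

The idea is as follows. After the Girsanov transformation that linearizes the equation, the midpoint of $Y^1$ and $Y^2$ has a drift of at most about $\gamma+\gamma/2$ per unit of quadratic variation. It therefore escapes from $[-n,n]$ at a rate of order at least $e^{-3\gamma n}$. Condition (ii) confines it to slowly growing intervals, and the divergence of the series says that the confinement cannot last forever.

\begin{proof}
Put $\kappa=3\gamma$. The letter $c$ denotes constants depending only on $\gamma,L,T$. Suppose that the event $E=\{Y^1_\sigma-Y^2_\sigma>6\eps\}$ has $P(E)>\eps$. We work on $[\sigma,T]$ under $P_E=P(\cdot|E)$. We shall choose, in this order, $\Lambda>1$, an integer $N$, and $\delta$, and reach a contradiction.

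\step{1}{Linearization.} Set
\[
S=\frac{Y^1+Y^2}2,\quad U=\frac{Z^1+Z^2}2,\quad V=\frac{Z^1-Z^2}2,\quad D_t=\frac{Y^1_t-Y^2_t}2+\int_\sigma^tr_sds-2\eps .
\]
Then $D_\sigma>\eps$. Let $\tau_0$ be the first time at which $D_t=0$, or $\int_\sigma^tr_sds=2\eps$, or $t=T$. By (i), $D_{\tau_0}=0$ on $\Gamma$. On $[\sigma,\tau_0]$,
\begin{equation}\label{SD}
0\le D\le\tfrac12(Y^1-Y^2)\le D+2,\qquad |S|+D\le|Y^1|\vee|Y^2|.
\end{equation}
Note that $\frac12(|Z^1|^2+|Z^2|^2)=|U|^2+|V|^2$. So we can write $f(t,Y^2,Z^1)-f(t,Y^2,Z^2)=2b\cdot V$, with $|b|\le L+\gamma(|U|^2+|V|^2)^{1/2}$. Let $C^1,C^2$ be the increasing processes in the definitions of sub- and supersolution, and let $\bar f=\frac12(f(t,Y^1,Z^1)+f(t,Y^2,Z^2))$. As $f$ is decreasing in $y$, we have on $[\sigma,\tau_0]$
\[
dD=V\cdot(dW-b\,dt)+dC,\qquad dS=U\cdot dW-\bar f\,dt+\tfrac12d(C^1-C^2),
\]
where $C$ is continuous and $dC\ge\frac12d(C^1+C^2)$. Comparing $\bar f$ with $f(t,S,0)$ gives
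\begin{equation}\label{fbar}
\sgn(S)\bar f\le\alpha+L(D+2)+L(|U|+|V|)+\frac\gamma2(|U|^2+|V|^2).
\end{equation}
Introduce the clock
\[
A_t=\int_\sigma^t(|U|^2+q^2)ds,\qquad q=\big(1+|V|^2+|V|^2/D^2\big)^{1/2}.
\]
It is finite for $t<\tau_0$, and for such $t$,
\[
\log D_t\ge\log D_\sigma+\int_\sigma^t\frac VD\cdot(dW-b\,ds)-\frac12\int_\sigma^t\frac{|V|^2}{D^2}ds.
\]
On $\{A_{\tau_0}<\infty\}$, the right side has a finite limit at $\tau_0$. Hence $A_{\tau_0}=\infty$ a.s.\ on $\Gamma$.

For $j\ge0$ put $\ell_j=\Lambda m_{2^j}$ and $\sigma_j=\inf\{t\in[\sigma,\tau_0]:A_t\ge2^j-1\}$, with $\inf\emptyset=\infty$. Let $\tau_1$ be the first time $t\le\tau_0$ at which $e^{\kappa(|S_t|+D_t+I_t)}\ge\ell_j$, where $j$ is determined by $\sigma_j\le t<\sigma_{j+1}$. Put $\tau=\tau_0\wedge\tau_1\wedge\sigma_N$. Since $A_\tau\le2^N$, we have $D>0$ on $[\sigma,\tau]$.

\step{2}{Change of measure.} Let $\theta=b+V/D$. Then $|\theta|^2dt\le c_0\,dA$ with $c_0=1+L^2+\gamma^2$. Let $R$ be the probability measure with density $\mathcal E(\int_\sigma^\cdot\theta\,dW)_\tau$ with respect to $P_E$, and let $dW^R=dW-\theta dt$. The density process at time $\tau\wedge\sigma_j$ has second moment at most $e^{c_02^j}$. Therefore
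\begin{equation}\label{CS}
R(O)^2\le\eps^{-1}e^{c_02^j}P(O\cap E),\qquad O\in\F_{\tau\wedge\sigma_j}.
\end{equation}
The event $\{\tau<\sigma_N\}$ is covered by $\{\tau=\tau_0\}$ and the events $E_j=\{\sigma_j\le\tau=\tau_1<\sigma_{j+1}\}$, $j<N$. The first is a.s.\ contained in $\Gamma^c$. The event $E_j$ belongs to $\F_{\tau\wedge\sigma_{j+1}}$, and $P(E_j\cap E)\le2\Lambda^{-2^j}+\delta$ by \eqref{SD} and (ii). So \eqref{CS} gives
\[
R(\tau<\sigma_N)\le\sqrt{2/\eps}\sum_{j\ge0}\big(e^{2c_0}/\Lambda\big)^{2^{j-1}}+(N+1)e^{c_02^{N-1}}\sqrt{\delta/\eps}.
\]
Fix $\Lambda$ so that the first term is at most $1/4$. Once $N$ is chosen, we fix $\delta$ so that the second is at most $1/4$. Then
\begin{equation}\label{half}
R(\tau=\sigma_N)\ge1/2.
\end{equation}

On $[\sigma,\tau]$ we have $dD=V\cdot dW^R+D^{-1}|V|^2dt+dC$. By It\^o's formula,
\[
D^{-1/2}+\frac18\int_\sigma^\cdot D^{-5/2}|V|^2dt+\frac12\int_\sigma^\cdot D^{-3/2}dC
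\]
is a nonnegative local $R$-martingale on this interval, and it starts below $\eps^{-1/2}$. Define
\[
H_t=\int_\sigma^te^{-\kappa(D+I)/2}\big((q^2+D+\alpha)ds+dC\big).
\]
The functions $e^{-\kappa x/2}(1+x^{-2})x^{5/2}$ and $e^{-\kappa x/2}(1+x+x^{3/2})$ are bounded on $(0,\infty)$, and $\int e^{-\kappa I/2}dI\le2/\kappa$. It follows that
\begin{equation}\label{H}
E^R[H_\tau]\le c\,\eps^{-1/2}.
\end{equation}
Finally, $dS=U\cdot dW^R+(\theta\cdot U-\bar f)dt+\frac12d(C^1-C^2)$. From \eqref{fbar} and the bound $|b||U|\le L|U|+\gamma(|U|^2+|V|^2)$, we get
\begin{equation}\label{drift}
\sgn(S)(\theta\cdot U-\bar f)\ge-\frac\kappa2|U|^2-c\big(|U|q+q^2+D+\alpha\big).
\end{equation}

\step{3}{The estimate on one block.} Fix $j<N$, and put $u(s)=e^{\kappa|s|}/\ell_j$. Let $\Psi$ be the even $C^2$ function with $\Psi(0)=0$ and
\[
\Psi'(s)=\int_0^se^{\kappa(s-x)}\big(\ell_j^{-1}+u(x)^{3/2}\big)dx,\qquad s\ge0.
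\]
It satisfies $\Psi''-\kappa|\Psi'|=\ell_j^{-1}+u^{3/2}$. Where $u\le1$, it also satisfies $|\Psi'|\le3u/\kappa$ and $0\le\Psi\le3u/\kappa^2$.

We work on the event $\{\sigma_j<\tau\}$ and the interval $[\sigma_j,\sigma_{j+1}\wedge\tau]$. There, by the definition of $\tau_1$, the process $u=u(S)$ satisfies $\ell_j^{-1}\le u\le e^{-\kappa(D+I)}\le1$. By \eqref{drift} and the inequality $cu|U|q\le\frac14u^{3/2}|U|^2+c^2u^{1/2}q^2$,
\begin{align*}
d\Psi(S)-\Psi'(S)U\cdot dW^R&\ge\tfrac12(\ell_j^{-1}+u^{3/2})|U|^2dt-cu\big((|U|q+q^2+D+\alpha)dt+dC\big)\\
&\ge\tfrac14(\ell_j^{-1}+u^{3/2})dA-c\,dH.
\end{align*}
The process $\chi=2^{-j}(2^{j+1}-1-A)$ decreases from $1$ at $\sigma_j$ to $0$ at $\sigma_{j+1}$. Young's inequality gives $3\cdot2^{-j}\chi^2\Psi(S)\le\frac14\chi^3u^{3/2}+c8^{-j}$. Hence
\[
d\big(\chi^3\Psi(S)\big)\ge\chi^3\Psi'(S)U\cdot dW^R+\Big(\frac{\chi^3}{4\ell_j}-c8^{-j}\Big)dA-c\,dH.
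\]
The stochastic integral has bounded quadratic variation. The increment of $\chi^3\Psi(S)$ over the interval is at most $3\kappa^{-2}\one_{\{\tau<\sigma_{j+1}\}}$. The increment of $A$ is at most $2^j$, and $\int\chi^3dA=2^j/4$ on $\{\tau=\sigma_N\}$. Taking expectations, we obtain
\[
\frac{2^j}{16\ell_j}R(\tau=\sigma_N)\le cR(\sigma_j<\tau<\sigma_{j+1})+c4^{-j}+cE^R\big[H_{\sigma_{j+1}\wedge\tau}-H_{\sigma_j\wedge\tau}\big].
\]

\step{4}{Conclusion.} Summing over $j<N$ and using \eqref{half} and \eqref{H}, we find
\[
\sum_{j<N}\frac{2^j}{m_{2^j}}\le c\Lambda\eps^{-1/2}.
\]
The right side does not depend on $N$. By Cauchy's condensation test, the left side tends to infinity with $N$. A large $N$ gives the contradiction.
\end{proof}

\section{The existence of solutions for bounded data}

We first record how to pass to the limit in the equation. We say that $(Y^n)$ is \emph{Cauchy in capacity} if $\capa(\sup_t|Y^n_t-Y^m_t|>\eps)\to0$ as $n,m\to\infty$, for each $\eps>0$.

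\begin{lemma}\label{limit}
Let $(Y^n,Z^n,K^n)\in\bigcap_p\fG^p_G$ satisfy $dY^n=-\phi^ndt+Z^ndB+dK^n$, with $Y^n_T\to\xi$ in $L^1_G$. Suppose that:
\begin{itemize}
\item[(a)] $\sup_t|Y^n_t|$, $\int_0^T(|Z^n_t|^2+|\phi^n_t|)dt$ and $K^n_T$ are bounded in every norm $\|\cdot\|_p$;
\item[(b)] $|\phi^n_t-F_t(Y^n_t,Z^n_t)|\le r^n_t+C|Z^n_t|^2\one_{\{|Z^n_t|\ge n/C\}}$, where $\E[\int_0^Tr^n_tdt]\to0$;
\item[(c)] $(Y^n)$ is Cauchy in capacity.
\end{itemize}
Then \eqref{eq} has a solution $(Y,Z,K)\in\bigcap_p\fG^p_G$, and $Y^n\to Y$ in every $\cS^p_G$.
\end{lemma}

\begin{proof}
By (a) and (c), $Y^n$ converges in every $\cS^p_G$ to some $Y$. It\^o's formula for $(Y^n-Y^m)^2$ and (a) give $\E[\int|Z^n-Z^m|^2dt]\le C'\|\sup_t|Y^n_t-Y^m_t|\|_2$. So $Z^n$ converges to some $Z$ in $\cH^2_G$, and by (a) in every $\cH^p_G$. Bounded processes are dense in $\cH^2_G$, so this convergence implies $\E[\int|Z^n|^2\one_{\{|Z^n|\ge n/C\}}dt]\to0$. By (b) and (Hq), $\E[\int|\phi^n-F(Y,Z)|dt]\to0$. Define $K$, with $K_0=0$, by \eqref{eq}. Then $\|\sup_t|K^n_t-K_t|\|_1\to0$, so $K$ is a decreasing $G$-martingale. By (a), $K^n_T\to K_T$ in every $L^p_G$.
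\end{proof}

\begin{proposition}\label{bounded}
Under Assumption \ref{ass}, suppose that $\xi$, $g(\cdot,0,0)$ and $h(\cdot,0,0)$ are bounded. Then \eqref{eq} has a solution in $\bigcap_p\fG^p_G$ with $Y$ bounded.
\end{proposition}

\begin{proof}
Let $M_0$ bound $|\xi|$ and $\alpha$, and let $M=M_0(1+T)$.

\step{1}{An increasing approximation.} As in \cite{Kob}, we use the exponential change of variable \eqref{Phi}. For $|y|\le M$, define $\hat F$ by
\[
\hat F\big(t,\Phi(y),\Phi'(y)z,a\big)=\Phi'(y)\big(F(t,y,z,a)+\gamma|z|_a^2\big),
\]
and extend it to be constant in its second argument on each side of $[\Phi(-M),\Phi(M)]$. By \eqref{low}, $\hat F\ge-C_0$ for a constant $C_0$. Put
\[
\hat F^n(t,y,z,a)=-C_0+\big(1\wedge(n+1-|z|)^+\big)\big(\hat F(t,y,z,a)+C_0\big).
\]
Then $\hat F^n\uparrow\hat F$. Each $\hat F^n$ is affine in $a$, with coefficients that are bounded, are Lipschitz in $(y,z)$, and satisfy (Hm). Theorem \ref{HJPS} provides a solution $(\hat Y^n,\hat Z^n,\hat K^n)$ with generator $\hat F^n$ and terminal value $\Phi(\xi)$.

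Let $y_t=M_0(1+T-t)$. Under every $P$, the pairs $(\hat Y^{n+1},\hat Z^{n+1})$ and $(\Phi(y_t),0)$ are supersolutions for $\hat F^n$, and $(\Phi(-y_t),0)$ is a subsolution. Lemma \ref{opt} and the classical comparison theorem for Lipschitz generators give
\[
\Phi(-M)\le\hat Y^n\le\hat Y^{n+1}\le\Phi(M).
\]
The process $\hat Y^n_t-C_0t$ is a bounded supermartingale under each $P$. By \eqref{super}, the variables $\int|\hat Z^n|^2dt$, $\int|\hat F^n(\hat Y^n,\hat Z^n)|dt$ and $\hat K^n_T$ are bounded in every norm $\|\cdot\|_p$.

Put $Y^n=\Phi^{-1}(\hat Y^n)$, $Z^n=\hat Z^n/\Phi'(Y^n)$ and $K^n=\int d\hat K^n/\Phi'(Y^n)$. By (P4) and It\^o's formula, these triples satisfy all hypotheses of Lemma \ref{limit}, with $r^n=0$, except possibly (c). Moreover $\phi^n\le F(Y^n,Z^n)$. It remains to prove (c). Let $Y=\sup_nY^n$ and $\hat Y=\Phi(Y)$.

\step{2}{The limit under a fixed measure.} Fix $P\in\cP$. We claim that there is a progressively measurable $Z\in L^2(dt\times P)$ such that, $P$-a.s.,
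\begin{equation}\label{J}
Y-J\ \text{ is decreasing},\qquad\text{where }J=-\int_0^\cdot F_t(Y_t,Z_t)dt+\int_0^\cdot Z_tdB_t.
\end{equation}
This is a version of Peng's monotonic limit theorem \cite{Pen99}, and we prove it by a truncation in the spirit of \cite{BM}. Apply It\^o's formula to $((\hat Y^n-\hat Y^m)^2+\eta^2)^{1/2}$, with $0<\eta<1$. The bounds of Step 1 give
\[
E^P\int_0^T\one_{\{|\hat Y^n-\hat Y^m|\le\eta\}}|\hat Z^n-\hat Z^m|^2dt\le C\eta,
\]
with $C$ independent of $n,m,\eta$. Since $\hat Y^n$ converges pointwise, $\hat Z^n$ is Cauchy in $dt\times P$-measure. Being bounded in $L^2$, it converges to some $\hat Z$ both in measure and weakly in $L^2$. Hence $\hat F^n(\hat Y^n,\hat Z^n)\to\hat F(\hat Y,\hat Z)$ in measure, and the stochastic integrals converge weakly in $L^2(P)$. Multiply the equation for $\hat Y^n$ by a bounded nonnegative random variable, take expectations, and use Fatou's lemma, which applies because $\hat F^n\ge-C_0$. We obtain, for $s<t$,
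\[
\hat Y_t-\hat Y_s+\int_s^t\hat F_u(\hat Y_u,\hat Z_u)du-\int_s^t\hat Z_udB_u\le0,\qquad P\text{-a.s.}
\]
An increasing limit of uniformly bounded continuous supermartingales is a.s.\ c\`adl\`ag \cite[Theorem VI.18]{DM}. So the inequality holds for all $s<t$ simultaneously, and $\hat Y$ has only downward jumps. It\^o's formula for $\Phi^{-1}(\hat Y)$ now gives \eqref{J}, with $Z=\hat Z/\Phi'(Y)$.

\step{3}{Quasi-continuous supersolutions.} Keep $P$ fixed. Choose adapted step processes $\zeta^m$ with coefficients in $Lip(\Omega_T)$ such that $\zeta^m\to Z$ in $L^2(dt\times P)$. Define, quasi-surely,
\[
J^m=-\int_0^\cdot F_t(Y^m_t,\zeta^m_t)dt+\int_0^\cdot\zeta^m_tdB_t,\qquad X^m_t=J^m_t+\min_{s\le t}(Y^m_s-J^m_s).
\]
Thus $X^m$ is the Skorokhod reflection of $J^m$ below $Y^m$, and $X^m\le Y^m$. Under \emph{every} measure in $\cP$, the pair $(X^m,\zeta^m)$ is a supersolution for $F$ with defect $L(Y^m-X^m)$. Put
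\[
\mathcal R^m=1\wedge\Big(Y^m_T-X^m_T+L\int_0^T(Y^m_t-X^m_t)dt+\sup_t(-M-X^m_t)^+\Big).
\]
This is a bounded Lipschitz function of the paths of $Y^m$ and $J^m$, which belong to $\cS^1_G$. It is therefore a $\|\cdot\|_1$-limit of bounded continuous functions on $\Omega$, and $Q\mapsto E^Q[\mathcal R^m]$ is continuous on $\cP$.

We claim that $E^P[\mathcal R^m]\to0$. Let $\bar X^m_t=J_t+\min_{s\le t}(Y^m_s-J_s)$. For an increasing sequence of continuous functions on a compact set, the minima converge to the infimum of the limit. So \eqref{J} shows that, $P$-a.s., $\bar X^m_t\uparrow Y_t$ for all $t$. In particular, $(-M-\bar X^m)^+\to0$ uniformly, by Dini's theorem. Moreover $\sup_t|X^m_t-\bar X^m_t|\le2\sup_t|J^m_t-J_t|$, which tends to $0$ in $P$-probability. The claim follows by dominated convergence.

\step{4}{Compactness.} Let $\eps\in(0,1)$, and let $\delta$ be given by Proposition \ref{key} for the constant sequence $m_k=e^{3\gamma(M+1+M_0T)}$. By Step 3, every $P\in\cP$ has a neighborhood on which $E^Q[\mathcal R^m]<\eps\delta$, for one of the processes $X^m$ built from $P$. Cover $\cP$ by finitely many such neighborhoods, and let $n_0$ be the largest of the indices $m$ that occur.

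Let $n\ge n_0$, $Q\in\cP$, and let $\sigma$ be simple. Let $Q'$ be the measure given by Lemma \ref{opt} for $K^n$. Under $Q'$, the pair $(Y^n,Z^n)$ is a subsolution for $F$ on $[\sigma,T]$. The measure $Q'$ lies in one of our neighborhoods; let $X^m$ be the associated process. The event $\Gamma=\{\mathcal R^m\le\eps\}$ has $Q'(\Gamma^c)\le\delta$. Since $Y^n_T=Y^m_T=\xi$, condition (i) of Proposition \ref{key} holds for $Y^1=Y^n$ and $Y^2=X^m$. Condition (ii) holds because $|X^m|\le M+1$ on $\Gamma$. As $X^m\le Y^m\le Y^{n_0}$, we conclude that
\[
Q(Y^n_\sigma-Y^{n_0}_\sigma>6\eps)\le Q'(Y^n_\sigma-X^m_\sigma>6\eps)\le\eps .
\]
By \eqref{grid} and the monotonicity of $(Y^n)$, this proves (c).
\end{proof}

\section{Existence and uniqueness for general quadratic GBSDEs}

We can now state the main result. Part (2) removes the uniform continuity assumption from the theorem of \cite{HTW} on scalar equations.

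\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $\gamma$ and $\Xi$ be as in Section 2.2. Suppose that one of the following holds:
\begin{itemize}
\item[(1)] $\sum_{k\ge1}\|e^{3\gamma\Xi}\|_k^{-1}=\infty$;
\item[(2)] $\Xi$ has exponential moments of all orders, and $F$ is convex in $z$ or concave in $z$.
\end{itemize}
Then \eqref{eq} has a unique admissible solution $(Y,Z,K)$. It belongs to $\fG^p_G$ for all $p\ge2$, and $\sup_t|Y_t|$ has exponential moments of all orders.
\end{theorem}

\begin{proof}
By Remark \ref{disc}, we may assume that $\lambda=0$.

\step{1}{Stability.} Consider data $(\xi^n,F^n)$ such that $F^n-F$ does not depend on $(y,z)$, $|\xi^n|\le|\xi|$, and $|F^n(t,0,0,a)|\le\alpha_t$. Put
\[
r^n_t=\max_{a\in\Sigma}|F^n-F|(t,0,0,a),\qquad\Delta^n=|\xi^n-\xi|+\int_0^Tr^n_tdt\le2\Xi,
\]
and suppose that $\E[\Delta^n]\to0$. Let $(Y^n,Z^n,K^n)$ be admissible solutions for these data. Lemma \ref{apriori} applies to all of them with the same $I$ and $(m_k)$. We show that $(Y^n)$ is Cauchy in capacity.

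Let $P\in\cP$, let $\sigma$ be simple, and let $P'$ be given by Lemma \ref{opt} for $K^n$. Under $P'$ and on $[\sigma,T]$, the pair $(Y^n,Z^n)$ is a subsolution for $F$ with defect $r^n$, and $(Y^m,Z^m)$ is a supersolution with defect $r^m$. Put $r=r^n+r^m$.

In case (1), apply Proposition \ref{key} with $\Gamma=\{\Delta^n+\Delta^m\le\eps\}$; condition (ii) follows from \eqref{tail}. We get $P(Y^n_\sigma-Y^m_\sigma>6\eps)\le\eps$ whenever $\E[\Delta^n+\Delta^m]\le\eps\delta$. Now use \eqref{grid} and exchange $n$ and $m$.

In case (2) we use the $\theta$-method of \cite{BH08,HTW}. Suppose that $F$ is convex in $z$. For $\theta\in(0,1)$, put $U=(Y^n-\theta Y^m)/(1-\theta)$ and $V=(Z^n-\theta Z^m)/(1-\theta)$. On $\{U>0\}$ we have $F(Y^n,Z^n)\le F(\theta Y^m,Z^n)$, and so by convexity
\[
\frac{F(Y^n,Z^n)-\theta F(Y^m,Z^m)}{1-\theta}\le F(Y^m,V)+L|Y^m|\le\alpha'+\gamma|V|_a^2,
\]
where $\alpha'=\alpha+2L|Y^m|+L^2/(2\gamma)$. Hence $\exp\big(2\gamma U^++2\gamma\int_\sigma^\cdot(\alpha'+\frac r{1-\theta})dt\big)$ is a $P'$-submartingale on $[\sigma,T]$. Since $U_T\le|\xi|+(\Delta^n+\Delta^m)/(1-\theta)$, Lemma \ref{apriori} gives
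\[
E^P\big[e^{2\gamma U_\sigma^+}\big]\le C\,\big\|e^{2\gamma(\Delta^n+\Delta^m)/(1-\theta)}\big\|_2,
\]
with $C$ independent of $n,m,\theta,P,\sigma$. For fixed $\theta$, the last norm tends to $1$ as $n,m\to\infty$. As $Y^n-Y^m=(1-\theta)(U-Y^m)$, we obtain
\[
\limsup_{n,m}\ \sup_{P,\sigma}E^P[(Y^n_\sigma-Y^m_\sigma)^+]\le C'(1-\theta).
\]
Let $\theta\to1$ and use \eqref{grid}. If $F$ is concave, apply the same argument, under the same $P'$, to the subsolution $-Y^m$ and the supersolution $-Y^n$ for the generator $-F(t,-y,-z,a)$.

\step{2}{Uniqueness.} Apply Step 1 to a sequence that alternates between two admissible solutions of \eqref{eq}. Their first components coincide. The uniqueness of the semimartingale decomposition under each $P$ then identifies $Z$ and $K$.

\step{3}{Existence.} Let $\xi^n=(-n)\vee\xi\wedge n$ and $\nu_t=|g(t,0,0)|+|h(t,0,0)|$. For $\phi=g$ and $\phi=h$, replace $\phi$ by
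\[
\phi(t,y,z)-\Big(1-\frac n{n\vee\nu_t}\Big)\phi(t,0,0).
\]
The resulting data satisfy the hypotheses of Proposition \ref{bounded}, so they have admissible solutions in $\bigcap_p\fG^p_G$. They also satisfy the hypotheses of Step 1, since $r^n\le C(\nu-n)^+$ with $\nu\in\cM^1_G$, and $\xi\in L^1_G$. Lemmas \ref{apriori} and \ref{limit} give a solution of \eqref{eq} in $\bigcap_p\fG^p_G$. By Fatou's lemma under each $P$, the limit inherits the exponential bounds of Lemma \ref{apriori}.
\end{proof}

\begin{remark}
When $\Sigma$ consists of the identity matrix, $\E$ is the Wiener expectation, $K=0$, and (Hm) reduces to measurability and integrability. Part (1) is then a uniqueness theorem for classical quadratic BSDEs with unbounded data, without convexity or a forward equation.
\end{remark}

\section{Sharpness of the Carleman condition}

In this section $d=1$ and $\Sigma=[\underline a,\overline a]$, with $0<\underline a\le\overline a$. We consider
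\begin{equation}\label{eqh}
Y_t=\xi+\int_t^Th(Z_s)d\langle B\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t),
\end{equation}
where $h$ is deterministic, $h(0)=0$, and
\begin{equation}\label{hlip}
|h(z)-h(z')|\le\Big(\frac12+\frac\gamma2(|z|+|z'|)\Big)|z-z'|.
\end{equation}
Such a generator meets all the requirements of \cite{HLS}. It satisfies \eqref{lip} with the same $\gamma$ and with $\lambda=0$, and $\Xi=|\xi|$.

\begin{theorem}\label{sharp}
For each $\gamma>0$ there is a function $h$ as above with the following property. Let $(m_k)$ be any increasing sequence in $(0,\infty)$ with $\sum1/m_k<\infty$. Among the terminal values $\xi\in L^1_G$ with
\begin{equation}\label{mom}
\sup_{k\ge1}\ \|e^{3\gamma|\xi|}\|_k/m_k<\infty,
\end{equation}
\begin{itemize}
\item[(1)] there is one for which \eqref{eqh} has two distinct solutions in $\bigcap_p\fG^p_G$, both such that $\sup_t|Y_t|$ has exponential moments of all orders;
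\item[(2)] if $\underline a<\overline a$, there is one for which \eqref{eqh} has no admissible solution.
\end{itemize}
\end{theorem}

Part (1) includes the classical case $\underline a=\overline a=1$. It suffices to treat $\gamma=1$: the general case follows on replacing $(Y,Z,K)$ by $(Y,Z,K)/\gamma$ and $h(z)$ by $h(\gamma z)/\gamma$.

\subsection{The classical equation}
Let $z_0=1$ and $z_{j+1}=2z_j+6z_j^2$. Let $h$ be the odd continuous function with
\[
h(z)=z^2/2\ \text{ on }[0,1],\qquad h'(z)=-z\ \text{ on }(z_j,2z_j),\qquad h'(z)=z+\tfrac12\ \text{ on }(2z_j,z_{j+1}).
\]
It satisfies \eqref{hlip} with $\gamma=1$. By induction $h(z_j)=z_j^2/2$, and therefore
\begin{equation}\label{scale}
h(x)=\sgn(x)(1-x^2/2),\qquad h(z_jx)=z_j^2h(x),\qquad\text{for }1\le|x|\le2,\ j\ge0.
\end{equation}

\begin{lemma}\label{classical}
Let $(m_k)$ be as in Theorem \ref{sharp}, and let $\beta$ be a standard Brownian motion. For arbitrarily small $T_0>0$, there are pairs $(\mathsf Y^\pm,\mathsf Z^\pm)$ on $[0,T_0]$, adapted to $\beta$, such that
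\[
d\mathsf Y^\pm=-h(\mathsf Z^\pm)du+\mathsf Z^\pm d\beta,\qquad\mathsf Y^\pm_0=\pm1,\qquad\mathsf Y^+_{T_0}=\mathsf Y^-_{T_0}.
\]
Moreover, $\|\sup_ue^{3|\mathsf Y^\pm_u|}\|_{L^k}\le Cm_k$ for all $k$, the variables $\int_0^{T_0}|\mathsf Z^\pm|^2du$ have moments of all orders, and $\mathsf Y^\pm$ is bounded by a constant on $[0,u]$ for each $u<T_0$.
\end{lemma}

\begin{proof}
We first work on the time interval $[0,\infty)$, with a Brownian motion $W$. The function
\[
\varrho(s)=\sum_{j\ge0}\frac1{m_{2^j}}\,(1+2^{-j}s)^{-2}
\]
is $C^1$ and decreasing, and $\int_0^\infty\varrho=\sum_j2^j/m_{2^j}<\infty$. Keeping only the term with $2^j\le k<2^{j+1}$, we see that
\begin{equation}\label{rho}
1/\varrho(s)\le m_k(1+2s/k)^2,\qquad k\ge1.
\end{equation}

\step{1}{A forward system.} We define processes $S$ and $\tilde W$, starting from $0$, and a sign $\iota$. The sign starts from $+1$ and flips whenever $x:=\iota S$ reaches $-1$, so that $x\ge-1$ at all times. The equations are
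\begin{equation}\label{sys}
d\tilde W=dW+w\,ds,\qquad dS=\iota\big(w\,d\tilde W-(\tfrac12+w)ds\big),\qquad w=1+|v|,
\end{equation}
where $v$ is determined by
\begin{equation}\label{v}
9\Theta v=3\varrho\,w\sinh3x+N,\qquad N_s=e^{\tilde W_s-s/2},\qquad\Theta=1+\varrho\cosh3S+N.
\end{equation}
The first equation in \eqref{v} has the form $v=p(1+|v|)+q$, with $|p|+|q|\le1/3$. It has a unique solution, which is Lipschitz in $(p,q)$ and satisfies $|v|\le1/2$. So between flips, \eqref{sys} is an SDE driven by $W$ with bounded, locally Lipschitz coefficients. The flips do not accumulate, because $S$ moves by $2$ between two of them. Thus the system has a global strong solution.

Put $D=1-\int_0^\cdot v\,d\tilde W$, $y^\pm=S\pm D$ and $\zeta^\pm=\iota w\mp v$. Then $\iota\zeta^\pm\in[1,2]$, and \eqref{scale} gives $h(\zeta^\pm)=\iota(\frac12+w-w^2)\pm wv$. Comparing with \eqref{sys}, we find
\begin{equation}\label{ypm}
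dy^\pm=-h(\zeta^\pm)ds+\zeta^\pm dW,\qquad y^\pm_0=\pm1.
\end{equation}

\step{2}{A pathwise bound.} By It\^o's formula, \eqref{v} and $\varrho'\le0$, we have $d\Theta\le9\Theta v\,d\tilde W+\varrho\,\Pi\,ds$, where
\[
\Pi=\tfrac92w^2\cosh3x-3(\tfrac12+w)\sinh3x=\tfrac92w^2e^{-3x}+\big(6|v|+\tfrac92v^2\big)\sinh3x .
\]
In the last expression, the first term is at most $\frac{81}8e^3<207$. The second term is nonpositive if $x\le0$. If $x>0$, it is at most $6|v|w\sinh3x$, and $6\varrho|v|w\sinh3x\le18\Theta v^2$ by \eqref{v}. Since $\Theta\ge1$, it follows that
\[
\tfrac19\,d\log\Theta\le v\,d\tilde W+\big(23\varrho+2v^2-\tfrac92v^2\big)ds\le-dD+23\varrho\,ds.
\]
As $\varrho$ is integrable, $D+\frac19\log\Theta\le C_1$ for a constant $C_1$.

Let $\tau=\inf\{s:D_s=0\}$. On $[0,\tau]$ we have $0\le D\le C_1$ and $\Theta\le e^{9C_1}$. This has two consequences. First,
\begin{equation}\label{ybound}
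e^{3|y^\pm_s|}\le2e^{12C_1}/\varrho(s),\qquad s\le\tau.
\end{equation}
Second, since $w\ge1$, we have $W_s+s/2\le\log N_s\le9C_1$ on $\{\tau>s\}$. So this event has probability at most $e^{9C_1/2-s/8}$. Hence $\tau<\infty$ a.s., $y^+_\tau=y^-_\tau$, and $\|\tau\|_{L^{2k}}\le C_2k$. By \eqref{rho} and \eqref{ybound}, $\|\sup_{s\le\tau}e^{3|y^\pm_s|}\|_{L^k}\le Cm_k$.

\step{3}{Change of time.} Let $T_0=\sum_{j\ge j_0}z_j^{-2}$, which is small for large $j_0$. Cut $[0,T_0)$ into consecutive intervals of lengths $z_j^{-2}$, $j\ge j_0$, and let $z(u)=z_j$ on the interval with index $j$. Then $s(u)=\int_0^uz(u')^2du'$ maps $[0,T_0)$ onto $[0,\infty)$. Apply Steps 1 and 2 to the Brownian motion $W$ defined by $W_{s(u)}=\int_0^uz\,d\beta$, and put
\[
\mathsf Y^\pm_u=y^\pm_{s(u)\wedge\tau},\qquad\mathsf Z^\pm_u=z(u)\,\zeta^\pm_{s(u)}\one_{\{s(u)<\tau\}}.
\]
The equation follows from \eqref{ypm}, \eqref{scale} and $h(0)=0$. The bounds follow from Step 2 and from $\int|\mathsf Z^\pm|^2du\le4\tau$.
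\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We transfer Lemma \ref{classical} to the $G$-framework by running it in the clock $\langle B\rangle$.

\step{1}{The transfer.} Fix $t_1\in[0,T)$, take $T_0\le\underline a(T-t_1)$, and put
\[
A_t=\langle B\rangle_{t\vee t_1}-\langle B\rangle_{t_1},\qquad\beta_u=\int_{t_1}^T\one_{\{A_t<u\}}dB_t,\quad u\le T_0.
\]
By the Dambis--Dubins--Schwarz theorem, $\beta$ is a standard Brownian motion under every $P\in\cP$. Let $\mathsf Z$ be a predictable process on Wiener space, vanishing after $T_0$, with $E[(\int\mathsf Z^2du)^{p/2}]<\infty$. We claim that $Z_t=\mathsf Z_{A_t}(\beta)\one_{\{t\ge t_1\}}$ belongs to $\cH^p_G$.

Since $\int Z^2dt\le\underline a^{-1}\int\mathsf Z^2du$, it suffices to check this on a total set. We take $\mathsf Z_u=\varphi(u)\psi(\beta_{u_1},\dots,\beta_{u_n})$, with $\varphi,\psi$ bounded and Lipschitz and $\varphi$ supported in $[\max_iu_i,T_0]$. Approximating the indicator by Lipschitz functions of $A_t$, and using $dA\ge\underline a\,dt$ on $[t_1,T]$, we see that $\one_{\{t\ge t_1,\,A_t<u\}}\in\cH^2_G$. So $t\mapsto\beta_{u\wedge A_t}$ belongs to $\cS^1_G$. Therefore the bounded process $Z_t=\varphi(A_t)\psi(\beta_{u_1\wedge A_t},\dots,\beta_{u_n\wedge A_t})\one_{\{t\ge t_1\}}$ belongs to $\cH^p_G$, as claimed.

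Apply the claim to $\mathsf Z^\pm\one_{[0,u]}$, for $u\le T_0$, and call the result $Z^\pm$. By time change,
\begin{equation}\label{transfer}
\mathsf Y^\pm_{A_t\wedge u}=\pm1-\int_0^th(Z^\pm_s)d\langle B\rangle_s+\int_0^tZ^\pm_sdB_s.
\end{equation}
This process belongs to $\cS^1_G$ by (P3). Its supremum has moments of all orders, so by truncation it belongs to every $\cS^p_G$.

\step{2}{Two solutions.} Take $t_1=0$ and $u=T_0$. Then \eqref{transfer} gives two solutions of \eqref{eqh} with $K=0$, with initial values $\pm1$, and with the same terminal value $\xi=\mathsf Y^\pm_{T_0}$. The law of $\beta$ does not depend on $P$, so the bounds of Lemma \ref{classical} hold under $\E$. This proves (1).

\step{3}{No solution.} Take $t_1=T/2$ and $a_*\in(\underline a,\overline a)$. Put $\vartheta=\langle B\rangle_{t_1}-a_*t_1$ and
\[
\xi=\eta(\vartheta),\qquad\text{where }\eta(x)=\begin{cases}\mathsf Y^+_{(T_0-x)^+},&x\ge0,\\ \mathsf Y^-_{(T_0+x)^+},&x\le0.\end{cases}
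\]
The random function $\eta$ is continuous, because $\mathsf Y^+_{T_0}=\mathsf Y^-_{T_0}$, and it is constant on each side of $[-T_0,T_0]$. Let $\eta^n$ be its piecewise linear interpolations on refining grids of this interval. Then $\eta^n(\vartheta)\in L^1_G$ by Step 1. Also $\E[\sup_x|\eta^n(x)-\eta(x)|]\to0$, by dominated convergence on Wiener space. Hence $\xi\in L^1_G$. It satisfies \eqref{mom} by Lemma \ref{classical}.

Suppose that $(Y,Z,K)$ is an admissible solution. Let $P_a\in\cP$ be the law of $\sqrt a$ times a standard Brownian motion, where $a\in(a_*,\overline a]$. Let $P'$ be given by Lemma \ref{opt} for $P_a$ and $\sigma=t_1$. Under $P'$, the variable $\vartheta$ equals the constant $(a-a_*)t_1>0$. So $\xi=\mathsf Y^+_u$ for a constant $u<T_0$, and $\xi$ is $P'$-a.s.\ bounded. By \eqref{cond}, $Y$ is $P'$-a.s.\ bounded on $[t_1,T]$. Thus $Y$ and $\mathsf Y^+_{A\wedge u}$ are bounded solutions, under $P'$ and on $[t_1,T]$, of the same classical BSDE. By Proposition \ref{key} they agree at time $t_1$. Hence $Y_{t_1}=1$, $P_a$-a.s.

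In the same way, $Y_{t_1}=-1$, $P_a$-a.s., for $a\in[\underline a,a_*)$. But $Y_{t_1}\in L^1_G$, so $a\mapsto E^{P_a}[Y_{t_1}]$ is continuous by (P1). This contradiction proves (2).\qed

\begin{remark}
The factor $e^{\lambda T}$ in $\Xi$ is also optimal. Let $\lambda>0$ and $0<\kappa<3\gamma e^{\lambda T}$. Choose $t_0\in(0,T)$ so that $\theta=\kappa e^{-\lambda(T-t_0)}/(3\gamma)<1$. Carry out Step 2 above on $[0,t_0]$, with $m_k=k^{1/\theta}$, and add the generator $g(t,y)=\lambda y\one_{[t_0,T]}(t)$. Both solutions extend to $[0,T]$, with terminal value $\xi'=e^{-\lambda(T-t_0)}\xi$. By Jensen's inequality $\|e^{\kappa|\xi'|}\|_k\le Ck$. So uniqueness fails although $\sum_k\|e^{\kappa|\xi'|}\|_k^{-1}=\infty$.
\end{remark}

\begin{remark}\label{class}
In the definition of admissibility, $\gamma$ cannot be replaced by a smaller number. Take $h(z)=z^2/2$, so that $\gamma=1$, and stop the process $1+W_s-s/2$ when it reaches $0$. Its maximum has exponential moments of every order less than $1$, and the stopping time has moments of all orders. The two changes of time used above turn it into a nonzero solution of \eqref{eqh} in $\bigcap_p\fG^p_G$ with $\xi=0$.
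\end{remark}

\end{document}
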